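# The capacity of a line network with finite-memory relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the rate lost on a line of discrete memoryless channels when every relay has only $B$ bits of memory. For every nondegenerate channel, including the binary symmetric and erasure channels, the gap to the min-cut is $\Theta(\sqrt{\log B/B})$, uniformly in the number of hops $L\ge2$. For all other channels it is $O(\log B/B)$. Thus every rate below the min-cut is achievable over arbitrarily many hops with constant memory and constant delay per hop. The relays that achieve this are time-invariant finite automata. The converse holds for arbitrary codes and for time-varying, randomized relays.

## 1. Introduction

### Model

Nodes $0,\dots,L$ are joined by independent discrete memoryless channels $W_1,\dots,W_L$ with finite input alphabet $\mathcal X$ and output alphabet $\mathcal Y$. There is no feedback. The source (node $0$) and the destination (node $L$) are unrestricted. Logarithms are to base 2.

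A **$B$-bit relay** has a state $s_t\in\{0,1\}^B$ with a fixed initial value. At time $t$ it sends $f(s_{t-1})$, receives $y_t$, and moves to $s_t=g(s_{t-1},y_t)$. Different relays may use different $f$ and $g$, but these maps do not depend on $t$. Every buffer and counter is therefore charged to $B$.

Let $C_L(B)$ be the supremum of the rates achievable with $B$-bit relays and vanishing error probability. Define $\overline C_L(B)\ge C_L(B)$ in the same way, but let $f$ and $g$ also depend on $t$, on the blocklength, and on randomness independent of the message and the noise.

### Previous results

Niesen, Fragouli and Tuninetti [1] studied relays that process blocks of $N$ symbols separately. For fixed $N$, an infinite cascade cannot exceed the zero-error capacity. With $N=O(\log L)$, every rate below the min-cut is achievable.

Wang, Yang, Dong and Zhang [2] extended this theory to batched codes and non-identical links. For links with no zero-error capacity, the rates obtained in [1, 2] are:

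| Memory per relay | Rate |
|---|---|
| $O(1)$ | $e^{-O(L)}$ |
| $O(\log\log L)$ | $\Omega(1/\log L)$ |
| $O(\log L)$ | any rate below the min-cut |

They prove that the rate of a batched code must tend to zero if its inner blocklength is bounded. They ask whether this decay is fundamental, and whether their upper bounds hold for general codes. The related problem of cascading finite-state channels is raised in [3, §6].

Delay linear in $L$ is known from hierarchical schemes in which some relays process blocks that grow with $L$ [4, 5]. For erasure links and messages of $o(\sqrt L)$ bits, the optimal delay per hop is known [6].

A separate literature shows that noisy one-dimensional cellular automata can store information forever [7, 8]. Gács's automaton has constant space redundancy. The reduction in Section 3 would turn it into bounded-memory relays of some positive rate, so that qualitative fact should be credited to him.

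I know of no earlier bound, uniform in $L$, on the memory sufficient to come within $\varepsilon$ of the min-cut, and of no matching converse even for two hops.

### New results

Write $V\ll W$ if $V(y|x)=0$ whenever $W(y|x)=0$. Call $W$ **nondegenerate** if some channel $V\ll W$ has smaller capacity than $W$, and **degenerate** otherwise.

A channel of positive capacity is nondegenerate if some output is possible under every input: let $V$ always produce that output. These are the "canonical" channels of [2].

**Theorem 1 (achievability).** Fix $\mathcal X$, $\mathcal Y$ and $C>0$. There are constants $a$ and $B_0$ with the following property. Let $B\ge B_0$ and
$$R=C-a\sqrt{\log B/B}.$$
For every infinite sequence of links with capacities at least $C$, there is one infinite sequence of $B$-bit relays such that, whenever $m+L$ is large, an $m$-bit message can be delivered to node $L$ within
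$$m/R+BL+(m+L)^{o(1)}$$
time steps, with maximal error probability at most $1/(m+L)$. In particular, $C_L(B)\ge R$ for every $L$.

If all links equal one degenerate channel of capacity $C$, the same holds with $R=C-a\log B/B$.

**Theorem 2 (converse).** Let all links equal a nondegenerate channel $W$ of capacity $C$. There is $a'>0$ such that, for all large $B$ and all $L\ge2$,
$$\overline C_L(B)\le C-a'\sqrt{\log B/B}.$$

**Corollary.** For a nondegenerate channel, the memory per relay that is necessary and sufficient for rate $C-\varepsilon$ is
$$\Theta\!\left(\varepsilon^{-2}\log(1/\varepsilon)\right),$$
with constants independent of $L\ge2$.

Up to a constant factor, an arbitrarily long line needs no more memory per relay than a line with one relay. The decay in [1, 2] is caused by processing batches separately.

## 2. Proof of the converse

We first show that a relay which supports a rate near $C$ could almost decode its input within $O(B)$ symbols. We then show that this forces a gap. The first step is related to the extraction of common information [9], and the second to the EXIT-function method [10].

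By data processing we may take $L=2$. Discard outputs that never occur. We may assume that the rows $W_x=W(\cdot|x)$ are distinct, since inputs with equal rows are interchangeable. Let $q$ be the capacity-achieving output law. It is positive, and $D(W_x\|q)\le C$ for every $x$. We also write $W$ and $q$ for their product extensions.

Fix $V\ll W$ with capacity $C-\Delta$, where $\Delta>0$. Put
$$\kappa=\max_{W(y|x)>0}\frac{|V(y|x)-W(y|x)|}{W(y|x)},\qquad \mu=\min_{x\ne x'}\|W_x-W_{x'}\|_2^2 .$$
Let $h_2$ be the binary entropy. Choose $\delta\in(0,1/4)$ so that
$$\phi:=h_2(2\delta)+2\delta\log|\mathcal X|\le \Delta/(4\kappa).$$
Set $\gamma=\mu^2\delta^2/48$ and $d=\lceil B/\gamma\rceil$. Implied constants in this section depend only on these fixed choices.

Let $R$ be achievable and let $\varepsilon>C-R$. We prove $\varepsilon=\Omega(\sqrt{\log d/d})$. We may assume $\varepsilon\le d^{-1/3}$.

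### Step 1: one window

Let $M$ be the message, and let $Y^n$ and $Z^n$ be the outputs of the two links. Pad $n$ to a multiple of $d$. By Fano's inequality, for large $n$ the relay's randomness can be fixed so that
$$I(M;Y^n)\ge I(M;Z^n)\ge n(C-\varepsilon).$$

Cut time into windows of length $d$. In one window, let $X$ be the input of the first link, $Y$ and $Z$ the outputs of the two links, and $S$ the relay's state at the start. Since $S$ is a function of $Y_{\rm past}$,
$$I(M;Y\mid Y_{\rm past})\le H(Y|S)-H(Y|X)=I(X;Y|S)\le dC.$$
Since $Z$ is independent of $(M,Z_{\rm past})$ given $(S,X)$,
$$I(M;Z\mid Z_{\rm past})\le I(S,X;Z)\le dC.$$
By the chain rule, the sum of the two deficits from $dC$ averages at most $2\varepsilon d$ over the windows. Some window therefore satisfies
$$I(X;Y|S)\ge d(C-2\varepsilon),\qquad I(S,X;Z)\ge d(C-2\varepsilon).\tag{1}$$

Fix this window. Its joint law is $P(s,x)W(y|x)K(z|s,y)$, where $K(\cdot|s,y)$ is the channel output law for the $d$ symbols that the relay sends.

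### Step 2: the relay could almost decode

Draw $X'$ from $P(\cdot|S,Y)$, the posterior law of $X$, independently of everything else given $(S,Y)$. Exchanging $X$ and $X'$ preserves the joint law. Let $d_H$ denote Hamming distance. We claim that
$$P[d_H(X,X')>\delta d]=O(d^{-1/3}).\tag{2}$$

Each of the following fails with probability $O(d^{-1/3})$:

- (a) $K(Z|S,Y)\le 2^{d(C+\gamma)}q(Z)$.
- (b) $W(Y|X')\le 2^{d(C+\gamma)}P(Y|S)$.
- (c) $P(Z|S,X)\ge 2^{d(C-\gamma)}q(Z)$, and the same with $X'$ in place of $X$.
- (d) $P(Z|S)\le 2^{2\gamma d}q(Z)$.

To verify them, note that a positive random variable $U$ with $\mathbb EU\le1$ has $\mathbb E(\log U)^+\le\mathbb E\log(1+U)\le1$.

*Proof of (a).* Given $(S,Y)$, the variable $\log(K(Z|S,Y)/q(Z))$ is a sum of $d$ independent bounded terms, each with mean at most $C$. Apply Chebyshev's inequality. This also shows that the expected excess of this variable over $dC$ is $O(\sqrt d)$.

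*Proof of (b).* By symmetry we may replace $X'$ by $X$. As in (a), $W(Y|X)\le2^{d(C+\gamma/2)}q(Y)$ except with probability $O(1/d)$. By Markov's inequality, $q(Y)\le2^{\gamma d/2}P(Y|S)$ except with probability $2^{-\gamma d/2}$.

*Proof of (c).* Let $G=\log(P(Z|S,X)/q(Z))-dC$. By (1) and convexity of divergence,
$$-2\varepsilon d\le I(S,X;Z)-dC+D(P_Z\|q)=\mathbb EG\le0.\tag{3}$$
The ratio $P(Z|S,X)/K(Z|S,Y)$ has mean at most 1. With the proof of (a), this gives $\mathbb EG^+=O(\sqrt d)$. Hence $\mathbb EG^-=O(\varepsilon d+\sqrt d)$, and Markov's inequality applies. The statement for $X'$ follows by symmetry.

*Proof of (d).* By (1) and (3), $D(P_Z\|q)\le2\varepsilon d$. Thus $\mathbb E(\log(P(Z)/q(Z)))^+\le2\varepsilon d+1$, and $P(Z)\le2^{\gamma d/2}q(Z)$ except with probability $O(\varepsilon+1/d)$. The state takes at most $2^{\gamma d}$ values, so $P(S)\ge2^{-3\gamma d/2}$ except with probability $2^{-\gamma d/2}$. Finally, $P(Z|S)\le P(Z)/P(S)$.

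The probability of a tuple $(s,x,x',y,z)$ is
$$P(s,x)\,W(y|x)\,K(z|s,y)\,P(x'|s)\,\frac{W(y|x')}{P(y|s)}.$$
When (a)–(d) hold,
$$K(z|s,y)\le2^{2\gamma d}P(z|s,x),\qquad \frac{W(y|x')}{P(y|s)}\le2^{4\gamma d}\frac{P(z|s,x')}{P(z|s)}.$$
The probability of such a tuple is therefore at most $2^{6\gamma d}$ times its probability under the law
$$\widetilde P(s,x,x',y,z)=P(s,x,z)\,P(x'|s,z)\,W(y|x).$$
Under $\widetilde P$, the conditional law of $Y$ given $(X,X')$ is $W(\cdot|X)$.

For single letters put $\rho(x,y)=2W(y|x)-\|W_x\|_2^2\in[-1,1]$, and let
$$T=\sum_{j=1}^d\big(\rho(X_j,Y_j)-\rho(X'_j,Y_j)\big).$$
Under $\widetilde P$ and given $(X,X')$, the terms are independent, with total mean $\sum_j\|W_{X_j}-W_{X'_j}\|_2^2\ge\mu\,d_H(X,X')$. Hoeffding's inequality gives
$$\widetilde P[d_H>\delta d,\ T\le0]\le e^{-\mu^2\delta^2d/8}=e^{-6\gamma d}.$$
Exchanging $X$ and $X'$ preserves $P$ and changes the sign of $T$. Hence
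$$P[d_H>\delta d]\le2P[d_H>\delta d,\ T\le0]\le O(d^{-1/3})+2(2/e)^{6\gamma d}.$$
This proves (2).

### Step 3: a slightly worse channel

Keep the law of $(S,X)$, but generate $Y$ through $W_\theta=(1-\theta)W+\theta V$, where
$$0\le\theta\le\theta_0:=\kappa^{-1}\sqrt{\ln d/(6d)}.$$
For large $d$ we have $\theta_0\le1/2$. Continue to draw $X'$ from the original kernel $P(\cdot|S,Y)$. Call the resulting law $P_\theta$.

The likelihood ratio of $P_\theta$ to $P$ has second moment at most $(1+\kappa^2\theta^2)^d\le d^{1/6}$. By (2) and Cauchy–Schwarz, $P_\theta[d_H>\delta d]=O(d^{-1/12})$. Thus $\mathbb E_\theta d_H\le2\delta d$ for large $d$. Fano's inequality and concavity give
$$\sum_jH_\theta(X_j|S,Y)\le\phi d.\tag{4}$$

Let $\lambda_j=(V-W)(Y_j|X_j)/W_\theta(Y_j|X_j)$, so that $|\lambda_j|\le2\kappa$. Differentiating a finite sum gives
$$\frac{\partial}{\partial\theta}H_\theta(X|S,Y)=-\sum_j\mathbb E_\theta\big[\lambda_j\log P_\theta(X|S,Y)\big].$$
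Writing $-j$ for the coordinates other than $j$, we have
$$P_\theta(X|S,Y)=P_\theta(X_j|S,Y)\,P_\theta(X_{-j}|X_j,S,Y_{-j}).$$
The second factor contributes nothing, because $\lambda_j$ has mean zero given $(S,X,Y_{-j})$. By (4), the derivative is at most $2\kappa\phi d\le\Delta d/2$.

Integrate, and use (1) and the convexity of capacity in the channel:
$$d(C-2\varepsilon)-\theta_0\Delta d/2\le I_{\theta_0}(X;Y|S)\le d(C-\theta_0\Delta).$$
Hence $\varepsilon\ge\theta_0\Delta/4$. Since $d=\Theta(B)$, Theorem 2 follows. ∎

## 3. From storage to relaying

We treat the stream on a link as a row of cells, and each hop as one step of a noisy cellular automaton. The following theorem says that such an automaton can preserve all but $O(\log b)$ of the $b$ bits in each cell.

**Theorem 3 (storage).** There is an absolute constant $A$ such that, for every large $b$, there are maps $F_0,F_1,\dots:(\{0,1\}^b)^3\to\{0,1\}^b$ with the following property.

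Let the sites $(x,t)\in\mathbb Z\times\mathbb Z_{\ge0}$ be faulty independently with probability $b^{-A}$. Suppose that
$$\omega_{t+1}(x)=F_t(\omega_t(x-1),\omega_t(x),\omega_t(x+1))$$
at every non-faulty site, with arbitrary values at faulty sites. Whenever $m+L$ is large, there is
$$n\le m/(b-A\log b)+(m+L)^{o(1)}$$
and an encoding of $m$-bit messages as configurations $\omega_0$ vanishing outside $[0,n)$, such that the message can be recovered from $\omega_L|_{[0,n)}$ with error probability at most $1/(m+L)$.

**Proof of Theorem 1 from Theorem 3.**

*Inner codes.* Fix a link, and let $\imath$ be its information density under a capacity-achieving input. Feinstein's lemma [11] states that, for every $u>0$, there is a code of length $N$ with $2^b$ words and maximal error probability at most
$$\Pr[\imath_1+\dots+\imath_N\le b+u]+2^{-u},$$
where the $\imath_j$ are independent copies of $\imath$.

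We have $\mathbb E2^{-\imath}\le1$ and $\mathbb E2^{\imath}\le|\mathcal X|$. Bernstein's inequality therefore gives $\Pr[\sum\imath_j\le NC-v]\le e^{-\Omega(v^2/N)}$ for $0\le v\le N$, uniformly over the links. Taking $u=(A+1)\log N$, every link has a code with error probability at most $b^{-A}$, for one common value
$$b=NC-O(\sqrt{N\log N}).$$

*Relays.* Divide time into slots $0,1,\dots$ of $N$ symbols. In slot $x+2\ell+1$, node $\ell$ sends the codeword for
$$F_\ell(\omega_\ell(x-1),\omega_\ell(x),\omega_\ell(x+1)).$$
Node $\ell+1$ calls its decoded value $\omega_{\ell+1}(x)$. The three arguments needed by a relay are exactly the values it decoded in the previous three slots. Cells whose slots would be negative equal a known constant, given by the noiseless evolution of the zero configuration. Each relay is initialized with its constant.

A relay stores three cells, one incoming block and a counter modulo $N$. So we can take $N=\Theta(B)$ with $2N\le B$.

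Generate each received block from its own independent uniform variable in $[0,1]$, listing the wrongly decoded outputs first. A decoding error then requires that variable to be at most $b^{-A}$. Thus Theorem 3 applies. Node $L$ has $\omega_L|_{[0,n)}$ by time $N(n+2L)$, and $(b-A\log b)/N=C-O(\sqrt{\log B/B})$. This proves the first assertion.

*Degenerate channels.* By the minimax theorem, there is an input law $P$ with $I(P,V)\ge C$ for all $V\ll W$. In particular $P$ achieves the capacity of $W$; let $q$ be its output law. Let $V_x$ be $q$ conditioned on the support of $W_x$. Then
$$C\le I(P,V)\le\sum_xP(x)D(V_x\|q)=C-\sum_xP(x)D(W_x\|V_x).$$
So $W_x=V_x$ whenever $P(x)>0$, and $\imath=C$ almost surely. Feinstein's lemma now allows $b=NC-O(\log N)$, which gives the second assertion. ∎

## 4. Proof of the storage theorem

We use the hierarchical method of Tsirelson and Gács [7, 8]. A noisy machine simulates a less noisy one, and repeats its computations to survive one burst of faults. The data are held in concatenated Hamming codes of growing length, as in [12, 13].

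The difficulty is that a relay cannot know its position in a long block. Block boundaries must themselves be stored, and noise can replace them by a well-formed but misaligned copy.

We store this control information as sparse point sets, using a translation-invariant code. A misaligned copy then decodes to a legal configuration of the next machine, with points at non-integer positions. It is repaired there like any other error.

### 4.1 The machine

A set $A\subset\mathbb R$ is *$Q$-separated* if distinct points are at distance at least $Q$, and *separated* if it is 1-separated. The following operations preserve separation:

- the shifts $A\pm1$ and the intersection $A\cap A'$;
- $A\ominus A'=\{z\in A:|z-z'|\ge1\text{ for all }z'\in A'\}$;
- $A\sqcup A'=A\cup(A'\ominus A)$;
- $\operatorname{maj}(A,A',A'')$, the set of points lying in at least two of the three sets.

A *configuration of width $\beta$* consists of $c=20$ separated sets, called *tracks*, and $\beta$ functions $\mathbb Z\to\{0,1\}$, called *rows*. Three tracks are named Code, Clock and Probe.

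A *track instruction* overwrites one track with the result of one operation above. A *row instruction* overwrites one row with one of:

- a row shifted by $\pm1$;
- a pointwise Boolean function of three rows;
- the indicator of Probe on $\mathbb Z$ (a *load*).

There is also an *idle* instruction. A *program* is a sequence of instructions $I_0,I_1,\dots$. A *history* is any sequence of configurations $\xi_0,\xi_1,\dots$.

A site $(x,t)$, with $x\in\mathbb Z$, is *clocked* if the integers $x-6,\dots,x+6$ belong to Clock at every nonnegative time among $t-1,t,t+1$. A history *obeys* the program at $(x,t)$ if both of the following hold:

1. The tracks of $\xi_{t+1}$ and $I_t\xi_t$ agree on $[x,x+1)$.
2. If $(x,t)$ is clocked, their rows agree at $x$.

An expression tree in these operations can be evaluated depth first, on a stack of scratch tracks or rows. The initial contents of the stack are irrelevant. Chains without parentheses are associated to the left, so a chain needs only one more stack entry than its operands do.

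Every instruction has range at most 1. So if an expression has depth less than $r$, errors during its evaluation cannot affect the result at distance $r$ or more.

### 4.2 The codes

Put $h=220$, and let $Q$ be a sufficiently large multiple of $h$. Implied constants in Sections 4.2–4.4 are absolute.

**Tracks.** A *pattern* is a tuple $P=(P_1,\dots,P_c)$ of $Q$-separated sets, indexed like the tracks. It represents the tracks of the simulated machine, stretched by the factor $Q$.

Partition $\{h2^j:1\le j\le c(2c+2)\}$ into sets $S_1,\dots,S_c$ of size $2c+2$. Taking each chain in a fixed order, define
$$\operatorname{code}(P)=\bigsqcup_{i,\ s\in S_i}(P_i+s),\qquad \operatorname{clock}(P)=\bigsqcup_{a=0}^{Q-1}(P_{\rm Clock}+a).$$
The second set is exactly $P_{\rm Clock}+\{0,\dots,Q-1\}$. For any separated set $A$, define
$$E_i=\bigsqcup_{\substack{S\subset S_i\\|S|=c+2}}\ \bigcap_{s\in S}(A-s),\qquad D_i(A)=E_i\ominus(E_i+1)\ominus\dots\ominus(E_i+Q-1).$$
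The second expression removes exactly those $z\in E_i$ for which $E_i$ has a point in $(z-Q,z)$. Hence $D(A)=(D_i(A))_i$ is a pattern **for every separated set $A$**.

**Lemma 4.** Suppose a separated set $A$ agrees with $\operatorname{code}(P)$ on an interval $\Omega$, except on an interval $\Gamma$ of length less than $h$. Then $D(A)$ agrees with $P$ at all points at distance at least $3Q$ from the complement of $\Omega$.

*Proof.* Fix $z$ and $i$ with $z+S_i\subset\Omega$. As $Q$ is large, for each $j$ there is at most one $y\in P_j$ such that $y+S_j$ comes within distance 1 of $z+S_i$.

Suppose $z+s$ and $z+u$ are at distance less than 1 from $y+s'$ and $y+u'$ respectively, where $s,u\in S_i$ and $s',u'\in S_j$. Then $s-s'$ and $u-u'$ are even integers differing by less than 2, so they are equal. Nonzero differences of powers of two are distinct, so $s=u$ or $s=s'$. It follows that:

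- If $j\ne i$, at most one point of $z+S_i$ is at distance less than 1 from $y+S_j$.
- If $j=i$ and $y\ne z$, the two sets share at most one point.

Also, $\Gamma$ contains at most one point of $z+S_i$.

If $z\notin P_i$, we conclude that $|A\cap(z+S_i)|\le c+1$. If $z\in P_i$, at most $c-1$ points of $z+S_i$ are dropped in forming $\operatorname{code}(P)$, and at most one more is lost in $\Gamma$. In that case $|A\cap(z+S_i)|\ge c+2$.

So $E_i=P_i$ on $\Omega$, except within $O(1)$ of its ends. Since $P_i$ is $Q$-separated, the lemma follows. ∎

**Rows.** Use the code of length $Q$ obtained by interleaving $h$ shortened Hamming codes. It has dimension $Q'=Q-O(\log Q)$ and corrects all errors confined to $h$ consecutive positions.

Its decoder flips the positions named by the syndromes and reads the information bits, so it is defined on every word. Encoding and decoding have Boolean formulas of depth $O(\log Q)$.

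Reserve $s_Q=O(\log Q)$ rows for scratch, and call the others *storage rows*. *Colony $X$* is the set of integers in $[QX,QX+Q)$.

**Configurations.** Define a configuration $\operatorname{Dec}(\xi)$ of width $(\beta-s_Q)Q'$ as follows. Its tracks are $D(\mathrm{Code})/Q$. Its row bits at $X$ are obtained by decoding every storage row in colony $X$.

Conversely, let $\eta$ be a configuration of that width, and let $P$ be its tracks stretched by $Q$. In $\operatorname{Enc}(\eta)$, Code is $\operatorname{code}(P)$, Clock is $\operatorname{clock}(P)$, and the storage rows hold the appropriate codewords. Everything else is empty or zero. Then $\operatorname{Dec}(\operatorname{Enc}(\eta))=\eta$.

### 4.3 Simulating one instruction

For an instruction $J$, let $J^Q$ be its action on patterns, obtained by stretching by $Q$. Row instructions and the idle instruction act trivially.

This action can be expressed in the original operations. A stretched shift is $Q$ shifts. Intersection and majority are unchanged. The stretched versions of $\ominus$ and $\sqcup$ are
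$$A\ominus_QA'=A\ominus(A'-Q+1)\ominus\dots\ominus(A'+Q-1)\quad\text{and}\quad A\sqcup(A'\ominus_QA).$$

**Rounds.** A *round* is specified by an instruction $J$, a track name $\pi$, and a row instruction, which may be idle. It has three parts.

1. Perform three *runs*, separated by three idle steps. With $P'=J^QD(\mathrm{Code})$, each run evaluates
$$\operatorname{code}(P'),\qquad\operatorname{clock}(P'),\qquad P'_\pi\tag{5}$$
and saves them in three tracks of its own.
2. Overwrite Code, Clock and Probe with the respective majorities of the three runs.
3. Perform the row instruction.

Written out as expression trees in Code, the sets (5) have size $Q^{O(1)}$ and depth at most $7Q+O(1)<8Q$. Seven stack tracks suffice. With the nine saved tracks and the three named tracks, this fits within $c=20$.

We carry out a list of row instructions by giving each its own round. By choosing $\pi$, a load can read the stretched version of either the simulated Clock or the simulated Probe. Call the first of these rows $\mathrm{mark}$. Where the simulated Clock contains all integers, $\mathrm{mark}$ is the indicator of $Q\mathbb Z$.

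**Updates.** We use two kinds of update of a storage row.

- A *refresh* decodes and re-encodes the row in each colony.
- An *execution* of a simulated row instruction acts on the storage row that holds its target bit. It decodes that row, replaces the bit as the instruction prescribes, and re-encodes.

In both cases, bit $a$ of the new codeword in colony $X$ is a formula $\psi_a(QX)$ of depth $O(\log Q)$. Its inputs are storage bits in colonies $X-1,X,X+1$, and possibly a load at $QX$. For a refresh, only colony $X$ is read. When $\mathrm{mark}$ is correct, the new row is
$$x\mapsto\bigvee_{a=0}^{Q-1}\big(\mathrm{mark}(x-a)\wedge\psi_a(x-a)\big).$$
With a balanced disjunction and all shifts placed at the leaves, this expression has size $Q^{O(1)}$ and depth less than $3Q$. It needs $O(\log Q)$ scratch rows.

An update evaluates this expression three times, separated by three idle row instructions, and saves the three results. It then overwrites the storage row with their majority.

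**Periods.** A *sweep* refreshes every storage row. The *period* $\sigma(I)$ that simulates an instruction $I$ carries out:

1. the execution of $I$, if $I$ is a row instruction;
2. a sweep;
3. three idle row instructions;
4. another sweep.

The first round of the period has $J=I$, and all other rounds have $J$ idle. Pad the start of the first round with at least one idle step, so that every period has length $U=\beta Q^{A_1}$, for an absolute constant $A_1$.

### 4.4 One burst does no harm

**Lemma 5.** Consider the program $\sigma(I_0)\sigma(I_1)\cdots$ and a history with $\xi_0=\operatorname{Enc}(\eta_0)$. Put $\eta_T=\operatorname{Dec}(\xi_{UT})$ and
$$\operatorname{Box}(X,T)=\{(x,t):|x-QX|\le100Q,\ \ U(T-2)\le t<U(T+1),\ \ t\ge0\}.$$
Suppose the sites of this box at which $\xi$ disobeys lie within 203 consecutive positions and four consecutive steps. Then $\eta$ obeys $I_0,I_1,\dots$ at $(X,T)$.

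Nothing is assumed about obedience before or outside the box.

*Proof.* Write $\Omega_r=[QX-rQ,QX+rQ]$. Let $\Gamma$ be the interval covered by the 203 unit cells. Call a round of the box *clean* if it contains no disobeying site of the box. At most two rounds are unclean, and they are consecutive. Because of the idle steps, the burst hits at most one run in any round.

**Step 1: tracks.** Let $A_j$ be Code at the start of round $j$, let $P^j=D(A_j)$, and let $J_j$ be the instruction $J$ of that round. We use two facts.

(a) If round $j$ is clean, its votes write (5) on $\Omega_{92}$, with $P'=J_j^QP^j$. In particular, $A_{j+1}$ agrees there with the code of a pattern, whatever $A_j$ was.

(b) Suppose $A_j=\operatorname{code}(P)$ on $\Omega_r\setminus\Gamma$, for a pattern $P$ and some $r\le100$. Then the votes write (5) on $\Omega_{r-8}\setminus\Gamma$, with $P'=J_j^QP$.

Fact (a) follows from the depth bound. For (b), observe that before the votes Code changes on $\Omega_r$ only inside $\Gamma$. By Lemma 4, two runs that are not hit compute the stated sets. Their saved results and the votes can be damaged only inside $\Gamma$.

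Now let $j$ be a round of period $T-1$ or $T$, or the last round of period $T-2$. If $j$ is unclean, then round $j-1$ or round $j-2$ is clean. Apply (a) to the last clean round before $j$, and (b) to the intervening round if there is one. This gives the hypothesis of (b) for round $j$, with $r=84$. At the start of the history, the exact initial encoding takes the place of the clean round.

By Lemma 4, in all cases the following holds on $\Omega_{60}$:

$(*)$ We have $P^{j+1}=J_j^QP^j$. The votes write $\operatorname{clock}(P^{j+1})$ to Clock and $P^{j+1}_\pi$ to Probe, except possibly in $\Gamma$ when the round is unclean.

Only the first round of a period changes the pattern there. This proves condition 1 of obedience at $(X,T)$.

**Step 2: the clock.** For condition 2, assume that $(X,T)$ is clocked in $\eta$. By $(*)$, the set $P^j_{\rm Clock}$ contains $Q(X-6),\dots,Q(X+6)$ from the start of period $T-1$ to the end of period $T$.

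Hence, from time $U(T-1)-1$ to time $U(T+1)$, Clock contains all the integers of $\Omega_6$, with one possible exception. Points of $\Gamma$ may be missing during the unclean rounds, and during the next round until its Clock vote.

Let $\Gamma'$ be $\Gamma$ widened by 6 on each side. It contains fewer than $h$ integers. In periods $T-1$ and $T$, every site of $\Omega_5$ is clocked and obeys, except for sites in $\Gamma'$ during three consecutive rounds. With the same exception, the loads are correct and $\mathrm{mark}$ is the indicator of $Q\mathbb Z$.

Attribute any damage to the rows to the most recent row instruction. Then, on $\Omega_5$, the rows follow their list of instructions exactly, except that four consecutive row instructions may alter the rows arbitrarily inside $\Gamma'$. These four instructions meet at most one evaluation in any update, and at most one sweep in any period.

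**Step 3: rows.** One sweep of period $T-1$ is undamaged. At its end, every storage row is a codeword in each of the colonies $X-1,X,X+1$. For $T=0$, this holds initially. In particular:

$(\dagger)$ In each of these three colonies, every storage row agrees with a codeword outside $\Gamma'$.

Suppose $(\dagger)$ holds when a refresh begins. Two of its evaluations are undamaged, and both recover the same codeword. The vote restores that codeword outside $\Gamma'$. So $(\dagger)$ holds at time $UT$, and its codewords encode the rows of $\eta_T$ at $X-1,X,X+1$.

If $I_T$ is a row instruction, the same majority argument shows that its execution writes the correct new codeword in colony $X$, outside $\Gamma'$. The remaining refreshes preserve all the codewords of colony $X$ outside $\Gamma'$. Decoding corrects the errors in $\Gamma'$. Hence the rows of $\eta_{T+1}$ and $I_T\eta_T$ agree at $X$. ∎

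### 4.5 The hierarchy

**Parameters.** Put $\beta_0=b-c$ and $Q_k=hb(k+1)^2$. Apply the construction at level $k$ with width $\beta_k$ and colony size $Q_k$. Let $\sigma_k$ be the resulting substitution, $U_k$ its length, and $\beta_{k+1}$ the simulated width. Put
$$\lambda_k=Q_0\cdots Q_{k-1},\qquad \tau_k=U_0\cdots U_{k-1}.$$
The formula for the simulated width gives
$$\frac{\beta_{k+1}}{\lambda_{k+1}}\ge\frac{\beta_k}{\lambda_k}-O(\log Q_k)\left(\frac1{\lambda_k}+\frac b{Q_k}\right).$$
The losses sum to $O(\log b)$. So, for $A$ large enough and every $k$,
$$\beta_k/\lambda_k\ge b-A\log b.\tag{6}$$

**The rules.** Every period begins with an idle instruction. Hence, for fixed $k$, each word $\sigma_k\sigma_{k+1}\cdots\sigma_K(\text{idle})$ is a prefix of the next. Let $\Pi_k$ be their limit as $K\to\infty$. Then $\Pi_k=\sigma_k(\Pi_{k+1})$, and $\Pi_k$ begins with an idle instruction.

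At level 0, restrict the tracks to subsets of $\mathbb Z$. A configuration then has $b$ bits per cell, and each instruction is a nearest-neighbour rule, the same in every cell. Let $F_t$ be the rule for instruction $t$ of $\Pi_0$.

**Bad sites.** Call a site *0-bad* if it is faulty. Call $(X,T)$ *$(k+1)$-bad* if its box, with parameters $Q_k$ and $U_k$, contains two $k$-bad sites $(x,t)$ and $(x',t')$ with
$$|x-x'|\ge203\quad\text{or}\quad|t-t'|\ge4.\tag{7}$$
Suppose the initial configuration is a $K$-fold encoding. By Lemma 5 and induction, for each $k\le K$, the $k$-fold decoded history obeys $\Pi_k$ at every site that is not $k$-bad.

Also by induction, whether $(x,t)$ is $k$-bad depends only on the faults at sites $(y,u)$ with
$$|y-\lambda_kx|\le101\lambda_k,\qquad \tau_k(t-3)\le u<\tau_k(t+1).\tag{8}$$
For two sites satisfying (7), these regions are disjoint.

Let $p_k$ be the supremum, over sites, of the probability of being $k$-bad. Let $v_k=3U_k(200Q_k+1)$, which bounds the size of a box. By independence,
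$$p_{k+1}\le(v_kp_k)^2.$$
Since $\log v_k=O((k+1)^2\log b)$, a large absolute constant $A$ gives
$$2^{-K}\log p_K\le-A\log b+\sum_{k\ge0}2^{-k}\log v_k\le-\log b.$$
Thus $p_K\le b^{-2^K}$.

**Choice of level.** Let $K$ be the least integer with $\tau_K\ge m+L$. For fixed $b$, the relations $\lambda_k\le\beta_k\le b\lambda_k$ and $U_k=\beta_kQ_k^{A_1}$ show that $\log\tau_k$ is $\Omega(k^2)$ and $O(k^3)$. Also $\log\lambda_k=O(k\log k)$. Therefore
$$\lambda_K=(m+L)^{o(1)},\qquad 2^K/\log(m+L)\to\infty.\tag{9}$$

**Encoding.** Put $n_0=\lceil m/\beta_K\rceil$. At level $K$, place the message in the rows at positions $0,\dots,n_0-1$, and set $\mathrm{Clock}=\{-6,\dots,n_0+5\}$. Leave everything else empty or zero. Apply $\operatorname{Enc}$ $K$ times.

The result vanishes outside the window $[-110\lambda_K,(n_0+110)\lambda_K)$. By (6) and (9), the length $n$ of this window satisfies the bound in Theorem 3. The rules are translation invariant, so the position of the window is immaterial.

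**Decoding.** Extend the restriction of $\omega_L$ to the window by zeros. Run the rules without noise until time $\tau_K$, and apply $\operatorname{Dec}$ $K$ times. The truncation only adds faults outside the window. By (8), these do not affect whether the sites $(X,0)$ with $-6\le X\le n_0+5$ are $K$-bad.

Suppose none of these sites is $K$-bad. The first instruction of $\Pi_K$ is idle, so Clock still contains $-6,\dots,n_0+5$ at time 1. The message sites are therefore clocked, and their rows are unchanged. The message is recovered.

The error probability is at most $(n_0+12)b^{-2^K}$. By (9), this is at most $1/(m+L)$ when $m+L$ is large. This proves Theorem 3, and with it Theorem 1. ∎

## 5. What remains open

The theorems determine the order of the gap for nondegenerate channels, but not its leading constant. For degenerate channels they give only an upper bound on the gap. The threshold $B_0$ produced by the construction is very large. As in [2], the cost of computing a relay's transition function is not counted. Finally, the relays depend on their position in the line, and I do not know whether identical relays attain the same order.
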